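\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\col}{\mathit{col}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\begin{document}
\title{Parity Games on Temporal Graphs\\ by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Parity Games on Temporal Graphs by Backward Induction}
\institute{}
\maketitle

\begin{abstract}
In a temporal graph, the edges that can be used depend on the number of steps taken so far. Austin, Bose and Totzke proved that solving parity games on such graphs is \PSPACE-complete when edge availability is ultimately periodic, with a binary encoded period, and can be tested in polynomial space.

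We give a short, self-contained proof of this theorem. The winner is read off from the sign of one integer, which is computed in a single pass backwards through time. The proof needs no strategy summaries or certificates, and uses neither positional determinacy nor Savitch's theorem. It also applies to mean-payoff games with time-dependent rewards.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A temporal graph has a fixed set of vertices and a schedule that says at which times each edge may be used. If the schedule is described symbolically, a small description can have an exponentially long period.

In a parity game, two players steer a token through a graph with coloured vertices, and the largest colour that keeps recurring decides the winner. On a periodic temporal graph, such a game is an ordinary parity game whose positions record a vertex and the time modulo the period. That arena is too large to store in polynomial space. Austin, Bose and Totzke \cite[Theorem~3 and Remark~1]{ABT24} showed that finding the winner is nevertheless \PSPACE-complete. This paper gives a simpler proof of their theorem.

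\paragraph{Related Work.}
The upper bound in \cite{ABT24} summarises a strategy by the pairs of final vertex and maximal colour that it allows over one period. Summaries are checked by solving reachability games on a product graph and are then assembled into a certificate. Positional determinacy shows that a certificate exists, and Savitch's theorem removes the need to guess it. The lower bound combines a pumping argument with the hardness of emptiness for unary alternating automata \cite{H95,JS07}. Austin, Bose, Mazzocchi and Totzke \cite{ABMT25} later showed that, with Presburger edge constraints, reachability is hard even for one player.

All the tools used below are classical. Turning colours into weights of alternating sign is the reduction from parity to mean-payoff games of Puri \cite{P95} and Jurdzi\'nski \cite{J98}. Solving mean-payoff games by backward induction over a long finite horizon is due to Zwick and Paterson \cite{ZP96}. Deriving a strategy from the game that stops at the first cycle goes back to Ehrenfeucht and Mycielski \cite{EM79}, and Lemma~\ref{lem:cycles} is an instance of the transfer argument of Aminof and Rubin \cite{AR17}. For reachability objectives, saving space by sweeping through time appears in \cite{ABT24} and in the work of Morawietz and Wolf on cops and robbers \cite{MW21}.

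\paragraph{Contributions.}
Our observation is that one such sweep already solves parity games, provided that it keeps an integer for each vertex in place of a bit. The weights and the horizon have to be powers of the size of the exponential arena. Their exponents, however, depend only on the number of colours, so all numbers have polynomially many bits. The whole algorithm is the recurrence~\eqref{eq:rec}, and it is proved correct by counting cycles.

The lower bound needs no new idea. We use the backward simulation of a Turing machine from \cite{CKS81}, which Jan\v{c}ar and Sawa \cite{JS07} applied to unary alternating automata. Running it for a fixed number of steps gives hardness directly, without the emptiness problem or the pumping argument.

\smallskip
Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:reach} proves the lower bound, and Section~\ref{sec:parity} proves the upper bound.

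\section{Preliminaries}
\label{sec:prelim}

\begin{definition}[Temporal Graphs]
A \emph{temporal graph} $G=(V,E)$ consists of a finite set $V$ and a map $E:V^2\to 2^{\N}$. We write $s\step{i}t$ for $i\in E(s,t)$. The graph is \emph{ultimately periodic}, with threshold $B\ge 0$ and period $K\ge 1$, if
\[
  s\step{i}t \iff s\step{i+K}t \qquad\text{for all } s,t\in V \text{ and } i\ge B.
\]
It is \emph{periodic} if this holds with $B=0$, and \emph{static} if moreover $K=1$.
\end{definition}

The upper bound holds for every representation of $G$ in which the \emph{edge predicate} is in \PSPACE. This means that $s\step{i}t$ can be decided in polynomial space from $G$, $s$, $t$ and the binary encoding of $i$. For the lower bound we use the representation of \cite{ABT24}, where each set $E(s,t)$ is defined by a formula of existential Presburger arithmetic ($\exists$PA) with binary constants. Its edge predicate is in \NP\ \cite{H18}.\footnote{In \cite{ABT24}, periodicity is written as an implication from time $i$ to time $i+K$ and used as an equivalence. For $\exists$PA, our definition covers the one-sided reading too. A satisfiable formula has a solution of polynomial bit length \cite{H18}, which bounds the first appearance of an edge in each residue class modulo $K$. So the equivalence holds from a threshold of polynomial bit length.}

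\begin{definition}[Parity Games]
A \emph{parity game} on $G$ is given by a partition $V=V_1\uplus V_2$ and a colouring $\col:V\to\N$. A \emph{play} is an infinite sequence $s_0s_1\ldots$ with $s_i\step{i}s_{i+1}$ for all $i$, where Player~$p$ chooses $s_{i+1}$ if $s_i\in V_p$. Player~1 wins the play if the largest colour that occurs infinitely often is even, and Player~2 wins otherwise.

A \emph{strategy} prescribes a player's choices as a function of the play so far. A player \emph{wins from} $s$ if one of their strategies wins all plays that start in $s_0=s$ and are consistent with it.
\end{definition}

To \emph{solve} a game is to decide whether Player~1 wins from a given vertex. The numbers $B$ and $K$ are part of the input and are written in binary.

We make two harmless assumptions. First, every vertex has an available edge at every time. If dead ends are allowed and lose for their owner, add a sink of each parity (a \emph{sink} has a permanent loop and no other outgoing edge), and let each player move at any time to the sink where they lose. Second, all colours are at most $2|V|$. To achieve this, replace the $j$-th smallest colour by $2j$ if it is even and by $2j-1$ if it is odd.

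\section{Reachability Games}
\label{sec:reach}

As in \cite{ABT24}, hardness holds already for the following games.

\begin{definition}
A \emph{punctual reachability game} consists of a static graph on $V_1\uplus V_2$, an initial vertex $s_0$, a set $F$ of vertices, and a target time $T$ in binary. Player~1 wins the play $s_0s_1\ldots$ exactly when $s_T\in F$.
\end{definition}

\begin{lemma}
\label{lem:punctual}
Deciding the winner of a punctual reachability game is \PSPACE-hard.
\end{lemma}
\begin{proof}
Fix a deterministic one-tape Turing machine that decides a language in polynomial space. On a given input it stays within cells $0,\ldots,m-1$, where $m\ge3$ is polynomial in the input length. Write its successive configurations as words $c_0,c_1,\ldots\in\Gamma^m$, with the state recorded in the letter under the head and the halting configuration repeated forever. We may assume that the machine accepts by halting on a blank in cell $0$, in a unique accepting state. So there is a letter $\acc$ such that the input is accepted if and only if $c_D(0)=\acc$, where $D=|\Gamma|^m$. The transition table gives a function $f:\Gamma^3\to\Gamma$ with
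\[
  c_{k+1}(j)=f\bigl(c_k(j-1),c_k(j),c_k(j+1)\bigr).
\]
We read cell indices modulo $m$, which is sound because the head never moves off either end.

Player~1 owns the vertices $\Z_m\times\Gamma$ and Player~2 owns $\Z_m\times\Gamma^3$. From $(j,a)$, Player~1 may move to any $(j,b_{-1},b_0,b_1)$ with $f(b_{-1},b_0,b_1)=a$, or give up by moving to a sink. From $(j,b_{-1},b_0,b_1)$, Player~2 may move to $(j+e,b_e)$ for any $e\in\{-1,0,1\}$. Let $F=\{(j,c_0(j))\mid j\in\Z_m\}$.

We claim that Player~1 wins from $(j,a)$ with target time $2k$ if and only if $c_k(j)=a$. For $k=0$ this is the definition of $F$. She wins with target time $2k+2$ exactly if there is a triple with $f(b_{-1},b_0,b_1)=a$ such that she wins from all three vertices $(j+e,b_e)$ with target time $2k$. By induction, the last condition says that $b_e=c_k(j+e)$ for all $e$. Such a triple therefore exists exactly if $c_{k+1}(j)=a$.

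Hence the input is accepted if and only if Player~1 wins from $(0,\acc)$ with target time $2D$. The graph and the binary encoding of $2D$ can be computed in polynomial time.
\qed
\end{proof}

\begin{corollary}
\label{cor:hard}
Parity games on periodic temporal graphs with $\exists$PA edge constraints are \PSPACE-hard to solve, even with two colours.
\end{corollary}
\begin{proof}
Given a punctual reachability game, let $K=T+1$ and add sinks $\top$ and $\bot$. Make the original edges available at the times $x$ that satisfy $\exists y.\,Ky\le x<Ky+T$. At the remaining times, given by $\exists y.\,x=Ky+T$, each original vertex has a single edge, which leads to $\top$ if the vertex is in $F$ and to $\bot$ otherwise. Give $\top$ colour $2$ and all other vertices colour $1$. Then Player~1 wins a play exactly when $s_T\in F$.
\qed
\end{proof}

\section{Parity Games}
\label{sec:parity}

Fix a parity game on a temporal graph with $n$ vertices, threshold $B$ and period $K$, and let
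\[
  N=n(B+K)+1,\qquad M=N^{2n},\qquad T=N^2M+N.
\]
Give each vertex $s$ the \emph{weight} $w(s)=(-N)^{\col(s)}$, so that $|w(s)|\le M$. Put $X_T(s)=0$ for all $s\in V$, and for $i=T-1,\ldots,0$ put
\begin{equation}
\label{eq:rec}
  X_i(s)=w(s)+
  \begin{cases}
    \max\{X_{i+1}(t)\mid s\step{i}t\} & \text{if } s\in V_1,\\
    \min\{X_{i+1}(t)\mid s\step{i}t\} & \text{if } s\in V_2.
  \end{cases}
\end{equation}
We will show that Player~1 wins from $s$ if and only if $X_0(s)>0$.

\begin{example}
The base of the weights has to grow with the period. Suppose that Player~1 owns a vertex $s$ of colour $1$ and a vertex $t$ of colour $2$. The edges $s\to s$ and $t\to s$ are always available, and $s\to t$ is available once every $K\ge2$ steps. She wins by visiting $t$ once per period. This earns her $N^2-(K-1)N$ per period, which is positive only because $N\ge K$.
\end{example}

The proof decomposes plays on a finite static graph into cycles. While following a play, we maintain a simple path from the initial vertex to the current one, called the \emph{stack}. Initially it contains no moves. Each new move is appended to the stack, and if this closes a cycle, we \emph{erase} that cycle. Thus every erased cycle is simple, and every move made so far lies either on the stack or in exactly one erased cycle.

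A move has the colour and the weight of the vertex it leaves. A cycle \emph{favours} Player~1 if its largest colour is even, and Player~2 otherwise.

\begin{lemma}
\label{lem:cycles}
From any vertex of a parity game on a finite static graph, one of the players has a strategy under which all erased cycles favour that player. This strategy is winning.
\end{lemma}
\begin{proof}
Consider the game that stops when the first cycle closes and is won by the player whom this cycle favours. Its game tree is finite, so by induction from the leaves some Player~$p$ has a winning strategy $\tau$. In the infinite game, let Player~$p$ apply $\tau$ to the current stack. The stack remains consistent with $\tau$, because appending the next move preserves consistency and erasing a cycle leaves a prefix. Whenever a move closes a cycle, the stack followed by this move is therefore a complete play of the finite game that is consistent with $\tau$. So the cycle favours Player~$p$.

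Now take a play under this strategy, and let $c$ be the largest colour that occurs infinitely often. Since the stack has bounded length, infinitely many erased cycles contain colour $c$. Only finitely many contain a larger colour. Hence $c$ is the largest colour of some erased cycle, and Player~$p$ wins the play.
\qed
\end{proof}

\begin{lemma}
\label{lem:sign}
Player~1 wins the parity game on the temporal graph from $s$ if and only if $X_0(s)>0$.
\end{lemma}
\begin{proof}
Form the static graph on $V\times\{0,\ldots,B+K-1\}$ that has an edge $(u,i)\to(v,i+1)$ whenever $u\step{i}v$, where time $B+K$ is identified with time $B$. Owners, colours and weights are inherited from $V$. By periodicity, dropping the second component is a bijection from its plays starting in $(s,0)$ to the plays of the temporal game starting in $s$, so we identify the two games. This graph has fewer than $N$ vertices. The stack and each erased cycle therefore have fewer than $N$ moves.

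On an erased cycle with largest colour $c$, the moves of smaller colour have total absolute weight less than $N\cdot N^{c-1}=N^c$, so one move of colour $c$ outweighs them. The weight of the cycle is thus at least $1$ if it favours Player~1, and at most $-1$ if it favours Player~2.

Suppose that Lemma~\ref{lem:cycles} gives a strategy to Player~1, so that she wins. Let $s_0s_1\ldots$ be a play from $s$ in which she follows this strategy while, up to time $T$, Player~2 always picks a successor that attains the minimum in~\eqref{eq:rec}. Then $X_i(s_i)\ge w(s_i)+X_{i+1}(s_{i+1})$ for all $i<T$, and so
\[
  X_0(s)\ \ge\ w(s_0)+\cdots+w(s_{T-1}).
\]
After these $T$ moves, more than $T-N=N^2M$ moves have been erased. They form more than $NM$ cycles, each of weight at least $1$. The moves left on the stack have total weight at least $-NM$. Hence $X_0(s)>0$.

Otherwise Lemma~\ref{lem:cycles} gives a winning strategy to Player~2. The same argument, with the players exchanged and the signs reversed, shows that $X_0(s)<0$.
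\qed
\end{proof}

It remains to count the bits.

\begin{theorem}
\label{thm:main}
Parity games on ultimately periodic temporal graphs can be solved in polynomial space whenever the edge predicate is in \PSPACE. With $\exists$PA edge constraints the problem is \PSPACE-complete, both for periodic and for ultimately periodic graphs.
\end{theorem}
\begin{proof}
Hardness is Corollary~\ref{cor:hard}. For the upper bound, by Lemma~\ref{lem:sign} it suffices to compute $X_0$. We evaluate~\eqref{eq:rec} for $i=T-1,\ldots,0$, storing only the counter $i$ and the two vectors $X_{i+1}$ and $X_i$. Each of these $2n+1$ integers has absolute value at most $TM\le 2N^{4n+2}$. Together they take $O(n^2\log N)$ bits, which is polynomial in the size of the input. Each test $s\step{i}t$ concerns a time with $O(n\log N)$ bits, and so also runs in polynomial space.
\qed
\end{proof}

\begin{remark}
\label{rem:mp}
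The same proof handles mean-payoff games with time-dependent rewards, which \cite{ABT24} leaves for future work. Let each move $s\step{i}t$ have an integer reward $r(s,i,t)$ that is computable in polynomial space and has threshold $B$ and period $K$. Assume that $|r|\le W$ for some $W$ given in binary. Player~1 wins if the lower limit of the average reward is non-negative.

Say that a cycle favours Player~1 if its total reward is non-negative, and Player~2 otherwise. The strategy of Lemma~\ref{lem:cycles} is constructed as before. It is again winning: the first $k$ moves earn at least $-NW$ if it belongs to Player~1, and at most $NW-(k-N)/N$ if it belongs to Player~2. Now give each move the weight $Nr+1$, add this weight inside the maximum or minimum in~\eqref{eq:rec} in place of $w(s)$, and take $M=NW+1$. An erased cycle has fewer than $N$ moves, so its weight is at least $1$ if it favours Player~1 and at most $-1$ otherwise. The rest of the proof of Lemma~\ref{lem:sign} is unchanged, and $TM$ still has polynomially many bits. Hardness follows from the construction in Corollary~\ref{cor:hard}, with reward $0$ on the loop at $\top$ and $-1$ elsewhere. Solving these games is therefore \PSPACE-complete as well.
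\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Backward induction with suitable weights solves parity games on ultimately periodic temporal graphs in polynomial space. The algorithm uses periodicity only to choose $N$, and any larger $N$ works too, so an upper bound on $B+K$ is all it needs to know.

The simplification does not improve the running time. The certificates of \cite{ABT24} are checked by sweeps over a single period, whereas our sweep covers exponentially many periods.

\begin{thebibliography}{99}

\bibitem{AR17}
Aminof, B., Rubin, S.: First-cycle games. Information and Computation \textbf{254}, 195--216 (2017)

\bibitem{ABMT25}
Austin, P., Bose, S., Mazzocchi, N., Totzke, P.: Temporal explorability games. In: CONCUR 2025. LIPIcs, vol.~348, article~7 (2025). arXiv:2412.16328

\bibitem{ABT24}
Austin, P., Bose, S., Totzke, P.: Parity games on temporal graphs. In: FoSSaCS 2024. Springer (2024). arXiv:2310.12701

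\bibitem{CKS81}
Chandra, A.K., Kozen, D.C., Stockmeyer, L.J.: Alternation. Journal of the ACM \textbf{28}(1), 114--133 (1981)

\bibitem{EM79}
Ehrenfeucht, A., Mycielski, J.: Positional strategies for mean payoff games. International Journal of Game Theory \textbf{8}(2), 109--113 (1979)

\bibitem{H18}
Haase, C.: A survival guide to Presburger arithmetic. ACM SIGLOG News \textbf{5}(3), 67--82 (2018)

\bibitem{H95}
Holzer, M.: On emptiness and counting for alternating finite automata. In: Developments in Language Theory, pp.~88--97 (1995)

\bibitem{JS07}
Jan\v{c}ar, P., Sawa, Z.: A note on emptiness for alternating finite automata with a one-letter alphabet. Information Processing Letters \textbf{104}(5), 164--167 (2007)

\bibitem{J98}
Jurdzi\'nski, M.: Deciding the winner in parity games is in UP $\cap$ co-UP. Information Processing Letters \textbf{68}(3), 119--124 (1998)

\bibitem{MW21}
Morawietz, N., Wolf, P.: A timecop's chase around the table (2021). arXiv:2104.08616

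\bibitem{P95}
Puri, A.: Theory of Hybrid Systems and Discrete Event Systems. Ph.D. thesis, University of California, Berkeley (1995)

\bibitem{ZP96}
Zwick, U., Paterson, M.: The complexity of mean payoff games on graphs. Theoretical Computer Science \textbf{158}(1--2), 343--359 (1996)

\end{thebibliography}
\end{document}
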